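\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ot}{\widetilde{\mathcal{O}}}
\newcommand{\gen}[1]{\left<#1\right>}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary construction of Frobenius manifolds\\
from functions on quasi-homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ and $g$ be quasi-homogeneous polynomials in two variables. De~Gregorio determined
the $V$-filtration of $f$ on the curves $g=t$, showed that $dx\wedge dy/dg$ gives a
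primitive form, and obtained Frobenius manifolds which are non-massive for $t=0$. We
derive these results from one explicit formula that puts the Gauss-Manin connection in
normal form. The proof treats smooth and singular fibres together, needs neither Hodge
theory nor isomonodromic deformations, and covers complete intersection curves. We also
correct the formula for the metric.
\end{abstract}

\section{Introduction}

Singularity theory produces Frobenius manifolds, in the sense of B.~Dubrovin \cite{Dub},
through the primitive forms of K.~Saito and M.~Saito (\cite{KSai}, \cite{MSai}). For tame
functions on smooth affine varieties the theory was built by A.~Douai and C.~Sabbah
\cite{DS}. It has three substantial ingredients. Hodge theory puts the Gauss-Manin
connection in Birkhoff normal form at one value of the parameter, duality supplies a flat
pairing, and an isomonodromic deformation carries both over the base of the unfolding.

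I.~de~Gregorio \cite{dG} applied this theory to the restrictions $f_t$ of a
quasi-homogeneous polynomial $f(x,y)$ to the level curves $C_t$ of another one, $g$. Using
a Jordan basis for multiplication by $f$, he read off the $V$-filtration of $f_t$ from the
degrees in the Jacobian algebra of $f_0$ (Theorems~4.7 and~4.9 there). He deduced that the
class of $\alpha=dx\wedge dy/dg$ is primitive, and then from \cite{DS} that the base of
the miniversal unfolding is a massive Frobenius manifold for $t\neq0$ (Corollary~4.10). A
passage to the limit gave a non-massive one at $t=0$ (Corollary~4.11).

In this article we prove these results directly. Let $F$ be the unfolding. Near the
boundary of the Milnor fibre, every function $h$ is the sum of an abelian integral $h^+$
and a series in negative fractional powers of $F$. For a relative $1$-form $\omega$ we set
\[
  \zeta(\omega)=\omega-\theta\,d\big(\omega/dF\big)^+ .
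\]
The Leibniz rule shows that these classes put the connection in Birkhoff normal form for
all small values of the parameters at once, $t=0$ included, and an integration by parts
gives the pairing. This replaces all three ingredients above, as well as the Jordan basis
and the limit. The argument works for complete intersection curves, whereas the Frobenius
manifolds of \cite{dG} are confined to plane curves.

One statement has to be corrected. Formula~(25) of \cite{dG}, to which Corollary~4.11
refers, writes the metric as a residue built from $\alpha$ itself. This is right at the
origin of the base. Elsewhere $\alpha$ must be replaced by its horizontal extension, and
Section~\ref{sec:example} shows that without this change the statement fails for the cusp.

The idea comes from Hurwitz spaces. Our coordinates $p,q,\ell$ are modelled on the flat
coordinates of Dubrovin \cite[Lecture~5]{Dub} and I.~Krichever \cite{Kri}. The freedom in
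normalising abelian integrals was used by V.~Shramchenko \cite{Shr}, and the splitting of
boundary functions is of the kind familiar from \cite{SW}. The closest earlier work is that
of T.~Milanov \cite{Mil}, who constructs primitive forms without Hodge theory for smooth
curves with simple branch points. On the affine line the second term of $\zeta$ is the
contact term of A.~Losev \cite{Los}, and for $f_0$ itself $\zeta$ is de~Gregorio's change
of basis (Remark~\ref{rem:basis}).

\section{Preliminaries}

A \emph{Frobenius manifold} has a flat holomorphic metric $\gen{-,-}$ and a commutative,
associative product $\star$ on vector fields with a flat unit $e$. In flat coordinates,
$\gen{\partial_i\star\partial_j,\partial_k}$ must be the third derivatives of a function.
There is also an Euler field $E$, which rescales the metric by a constant and satisfies
$\Lie_E(\star)=\star$. The manifold is \emph{massive} if $\star$ is generically semisimple.

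Let $W$ be a vector space with a non-degenerate symmetric form $\eta$, and let $B$ be a
germ of manifold. On the trivial bundle with fibre $W$ over $\pp^1\times B$, consider a
flat connection
\begin{equation}\label{eq:normal}
  \nabla=d-\frac{\Phi}{\theta}+\Big(\frac{U}{\theta}+A\Big)\frac{d\theta}{\theta},
  \qquad \Phi^*=\Phi,\quad U^*=U,\quad A+A^*=1.
\end{equation}
Here $\Phi$ is a $1$-form and $U$ a function on $B$, both with values in
$\operatorname{End}W$, and $A$ is constant. The conditions on the adjoints say that the
pairing $\theta\,\eta(v(\theta),\tilde v(-\theta))$ is flat. A constant section $v\in W$ is
a \emph{primitive form} if it is an eigenvector of $A$ and $\xi\mapsto\Phi_\xi v$ is an
isomorphism $T_0B\to W$. The next statement is standard (\cite{KSai}, \cite{Sab}), and we
include its proof.

\begin{proposition}\label{prop:formal}
If $v$ is primitive and $Av=0$, then $B$ is a Frobenius manifold with
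\[
  \gen{\xi,\xi'}=\eta(\Phi_\xi v,\Phi_{\xi'}v),\qquad
  \Phi_{\xi\star\xi'}=\Phi_\xi\Phi_{\xi'},\qquad \Phi_e=1,\qquad \Phi_E=U.
\]
\end{proposition}

\begin{proof}
Flatness means that $U$ and the $\Phi_\xi$ all commute, that $d\Phi=0$, and that
$dU=\Phi+[\Phi,A]$. An endomorphism commuting with every $\Phi_\xi$ is determined by its
value on $v$, so it is itself a $\Phi_\xi$. This defines $\star$, $e$ and $E$.

Write $\Phi v=dy$. Then $y:B\to W$ is a flat chart, and $e(y)=v$ is constant. In this chart
\[
  \gen{\partial_i\star\partial_j,\partial_k}=\eta(\Phi_i\Phi_j\Phi_kv,v)
  =\eta(\Phi_i\,\partial_jy,\partial_ky).
\]
This is symmetric in $i,j,k$, and its derivative along $\partial_l$ is symmetric in $i,l$
because $d\Phi=0$. Hence there is a potential. Finally, $\Lie_E\,dy=d(Uv)=(1-A)\,dy$, so
$\Lie_E\gen{-,-}=\gen{-,-}$. As $\Lie_E\Phi=dU$, applying $\Lie_E$ to the identity
$dy(\xi\star\xi')=\Phi_\xi\,dy(\xi')$ gives $\Lie_E(\star)=\star$.
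\end{proof}

\section{Functions on curves}

Grade $\oo=\cc[x_1,\dots,x_{n+1}]$ by positive rational weights. Let
$g=(g_1,\dots,g_n)$ be homogeneous polynomials defining a reduced curve $C_0$ which is
singular at the origin. Let $f$ be homogeneous of degree $1$ and non-zero on every branch
of $C_0$. We write $C_t=g^{-1}(t)$, $\oo_t=\oo/(g-t)$ and $f_t=f|_{C_t}$, and we identify
$t_i$ with the function $g_i$. The relative dualising module is generated by
\[
  \alpha=\frac{dx_1\wedge\dots\wedge dx_{n+1}}{dg_1\wedge\dots\wedge dg_n},
  \qquad \deg\alpha:=\sum\deg x_i-\sum\deg g_i .
\]
From now on $d$ is the differential along the curves. Thus $dh=J_h\alpha$, where $J_h$ is
the Jacobian determinant of $(h,g)$, and $d$ preserves degrees.

The normalisation of $C_0$ consists of $r$ affine lines. On the $i$-th there is a
coordinate $z$ with $f=z^{m_i}$. Put $\ot=\prod_{i=1}^r\cc[z]$ and
$\delta=\dim\ot/\oo_0>0$. We use two classical facts.
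\begin{itemize}
\item[(F1)] (Rosenlicht; see \cite[Ch.~IV]{Ser}, \cite[\S5.2]{Con}.) The dualising module
$\oo_0\alpha$ consists of the forms $\omega\in\prod\cc[z^{\pm1}]\,dz$ such that
$\sum_i\Res_{z=0}h\omega=0$ for all $h\in\oo_0$.
\item[(F2)] Under a finite map between complex manifolds of the same dimension, the direct
image of the structure sheaf is locally free. Likewise $\oo$ is free over the subring
generated by $n+1$ homogeneous polynomials whose only common zero is the origin. In both
cases a basis is obtained by lifting a basis of the fibre.
\end{itemize}

Choose homogeneous $h_1=1,h_2,\dots,h_\mu$ inducing a basis of $\oo_0/(J_f)$. The only zero
of $J_f$ on $C_0$ is the origin, so (F2) applies to $(g,J_f)$. Hence, for every $t$,
multiplication by $df$ is injective on $\oo_t$ and
\begin{equation}\label{eq:divalg}
  \oo_t\alpha=\bigoplus_j\cc\,h_j\alpha\ \oplus\ \oo_t\,df .
\end{equation}
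The miniversal unfolding is $F=f+\sum u_jh_j$, with base $B=(\cc^\mu,0)$. Multiplying $x_i$
by $s^{\deg x_i}$ and $u_j$ by $s^{1-\deg h_j}$ rescales $F$ and the $h_j\alpha$ by
constants, and moves any given $t$ as close to $0$ as we wish. It is therefore enough to
prove our theorems for small $t$.

\begin{lemma}\label{lem:basis}
Let $\bar P_1,\dots,\bar P_\delta\in\ot$ be homogeneous and induce a basis of $\ot/\oo_0$.
There are forms $\beta_a\in\oo_0\alpha$ of degree $-\deg\bar P_a$ with
$\sum_i\Res\bar P_a\beta_b=\delta_{ab}$. A basis of $\oo_0\alpha/\oo_0df$ is given by
\[
  \bar P_a\,df,\qquad z^{-k}df\ \text{ on the $i$-th branch }(0<k<m_i),\qquad \beta_a .
\]
These have degrees $\geq1$, $1-k/m_i$ and $\leq0$ respectively. In particular
$\deg\alpha\leq0$.
\end{lemma}

\begin{proof}
By (F1), $\oo_0\alpha$ contains $\ot\,dz$ and the quotient is dual to $\ot/\oo_0$. The
three families are bases of the successive quotients in
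$\oo_0df\subset\ot\,df\subset\ot\,dz\subset\oo_0\alpha$. Finally,
$\deg\alpha\leq\deg\beta_1$.
\end{proof}

\subsection{Functions on the boundary}

Let $X=\{g=0,\ u=0,\ |f|\leq1\}\subset\cc^{n+1}\times\cc^\mu$. Its boundary $\Gamma$
consists of $r$ circles. Let $R\subset L$ be the rings of germs of holomorphic functions
on $\cc^{n+1}\times\cc^\mu$ along $X$ and along $\Gamma$. Both are modules over
$S=\cc\{t,u\}$. Applying (F2) to $(J_F,g,u)$ at the origin, the only zero of $J_F$ on $X$,
we get
\begin{equation}\label{eq:divan}
  R\alpha=\bigoplus_jS\,h_j\alpha\ \oplus\ R\,dF .
\end{equation}

Near the $i$-th circle let $w=F^{1/m_i}$ be the root extending $z$. Then $(w,t,u)$ are
coordinates there, so an element of $L$ is an $r$-tuple of Laurent series in $w$. We write
$L=L_{\geq0}\oplus L_{<0}$ according to the sign of the exponent. On $u=0$ we give $w$ the
degree $1/m_i$, and call a series in $(w,t)$ homogeneous if all its monomials have the same
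degree. This agrees with the grading of $\oo$.

The \emph{periods} of $\omega\in L\alpha$ are the $r$ integrals
$\frac1{2\pi\sqrt{-1}}\int_{|w|=1}\omega\in S$, and $\oint\omega$ is their sum. Then
\begin{equation}\label{eq:stokes}
  \oint dh=0\quad(h\in L),\qquad\qquad \oint\omega=0\quad(\omega\in R\alpha).
\end{equation}
The second identity is Stokes' theorem when $C_t$ is smooth, and follows for all $t$ by
continuity. Periods commute with $\partial/\partial u_j$, taken at fixed $x$, since the
contour can be moved to $|f|=1$. The periods of a homogeneous form are homogeneous
polynomials in $t$ of the same degree, so they vanish in negative degree.

\begin{lemma}\label{lem:P}
The $\bar P_a$ extend to homogeneous functions $P_a\in L$ of $x$ alone such that
$dP_a\in\oo\alpha$ and $\oint P_a\,dP_b=0$ for all $a,b$.
\end{lemma}

\begin{proof}
If $\deg\bar P_a=0$, take $P_a$ locally constant. Otherwise lift $d\bar P_a$ to a
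homogeneous form in $\oo\alpha$. Its periods add up to zero and vanish at $t=0$. By (F1),
every $(c_i\,dz/z)_i$ with $\sum c_i=0$ lifts to a form of degree $0$ in $\oo\alpha$, whose
periods are the constants $c_i$. Subtracting a $\cc[t]$-combination of such forms removes
the periods, and termwise integration gives a first choice of $P_a$.

Lift the $\beta_b$ to homogeneous forms in $\oo\alpha$. The matrix $(\oint P_a\beta_b)$ is
the identity at $t=0$ and its determinant has degree $0$, so it is invertible over
$\cc[t]$. We may therefore assume that $\oint P_a\beta_b=\delta_{ab}$.

The matrix $M_{ab}=\oint P_a\,dP_b$ is skew and vanishes at $t=0$. Its rows and columns
with $\deg P_b=0$ are zero. For the other indices $\beta_b$ has negative degree, so
$\beta_b=dY_b$ with $Y_b\in L$ homogeneous, and $\oint Y_b\,dY_c=0$. Replacing $P_a$ by
$P_a+\frac12\sum_bM_{ab}Y_b$ changes $M_{ac}$ into
$M_{ac}+\frac12M_{ca}-\frac12M_{ac}=0$.
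\end{proof}

Our module of abelian integrals is $\Lambda=R+\sum_aSP_a$. It is stable under
$\partial/\partial u_j$, and by \eqref{eq:stokes} and the lemma,
\begin{equation}\label{eq:iso}
  d\Lambda\subset R\alpha,\qquad \oint P\,d\tilde P=0\quad(P,\tilde P\in\Lambda).
\end{equation}

\begin{proposition}\label{prop:split}
We have $L=R\oplus\bigoplus_aSP_a\oplus L_{<0}$. Write $h=h^++h^-$ with $h^+\in\Lambda$ and
$h^-\in L_{<0}$. On $u=0$, if $h$ is homogeneous then $h^+$ lies in $\oo+\sum\cc[t]P_a$ and
is homogeneous of the same degree.
\end{proposition}

\begin{proof}
At $t=u=0$ this is the usual splitting of a Laurent series, and we perturb it. Let
$k_1,\dots,k_N\in\oo$ be homogeneous and induce a basis of $\oo_0$ over $\cc[f]$. By (F2)
for the map $(F,g,u)$ we have $R=\bigoplus Dk_j$, where $D$ is the ring of functions of
$(F,t,u)$ holomorphic near $\{|F|\leq1,\ t=u=0\}$. For $\rho>1$ and $\varepsilon>0$ consider
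the submultiplicative norm
\[
  \|h\|=\sum_{i,k,\gamma}|h_{ik\gamma}|\,\rho^{k/m_i}\varepsilon^{|\gamma|},
  \qquad h=\sum_{k,\gamma}h_{ik\gamma}\,w^k(t,u)^\gamma\ \text{ near the $i$-th circle}.
\]
A given $h\in L$ has finite norm if $\rho$ is close to $1$ and $\varepsilon$ is small.

Let $\hat h$ denote the series in $w$ obtained by putting $t=u=0$. The $F^l\hat k_j$ and
the $\hat P_a$ form a basis of $\prod\cc[w]$. All but finitely many monomials $w^k$ arise
from a finite set of monomials in $\sum\cc[F]\hat k_j$ on multiplying by powers of $F$.
Hence every $h\in L_{\geq0}$ is uniquely
\[
  h=\sum c_j\hat k_j+\sum p_a\hat P_a\quad(c_j\in D,\ p_a\in S),
  \qquad\text{and}\quad \sum\|c_j\|+\sum\|p_a\|\leq C\|h\|
\]
with $C$ independent of $h$ and $\varepsilon$. Set $Th=\sum c_jk_j+\sum p_aP_a$. This is an
$S$-linear map of $L_{\geq0}$ onto $\Lambda$.

Let $\pi$ be the projection onto $L_{\geq0}$, which has norm $1$. Fix $\rho$ close to $1$.
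As $\varepsilon\to0$, the norms $\|k_j-\hat k_j\|$ and $\|P_a-\hat P_a\|$ tend to $0$, so
eventually $\|\pi T-1\|<1$. The geometric series then inverts $\pi T$ on the elements of
finite norm. Thus $\pi T$ is bijective on $L_{\geq0}$, which gives the decomposition, with
$h^+=T(\pi T)^{-1}\pi h$. On $u=0$ the maps $T$ and $\pi$ preserve degrees, and each
homogeneous part of $L_{\geq0}$ is a finite-dimensional space of polynomials in $(w,t)$.
The last assertion follows.
\end{proof}

\section{The Gauss-Manin system}

The Gauss-Manin system of the unfolding is
\[
  \mathbf G=\frac{R\alpha[\theta^{\pm1}]}{(dF-\theta d)R[\theta^{\pm1}]},\qquad
  \nabla_\xi=\xi-\frac{\xi F}{\theta},\qquad
  \nabla_\theta=\partial_\theta+\frac{F}{\theta^2},
\]
where $\xi$ stands for any $\partial/\partial u_j$. These operators commute with each other
and with $d-dF/\theta$, being the conjugates of $\xi$, $\partial_\theta$ and $d$ by
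$e^{F/\theta}$.

For $\omega\in R\alpha$ put $h=\omega/dF\in L$, $P=h^+$ and $Q=h^-$, and define
\[
  \zeta(\omega)=\omega-\theta\,dP\ \in\ R\alpha[\theta].
\]
We attach to $\omega$ the coordinates $c(\omega)=(p_a,q_{ik},\ell_a)$, for
$1\leq a\leq\delta$ and $0<k<m_i$, given by
\[
  P\equiv\sum_ap_aP_a \bmod R,\qquad
  Q=\sum_{k\geq1}q_{ik}w^{-k}\ \text{ near the $i$-th circle},\qquad
  \ell_a=\oint P_a\,(\omega+F\,dP).
\]
Both $\zeta$ and $c$ are $S$-linear. Let $A$ be the diagonal matrix which multiplies $p_a$
by $1$, $q_{ik}$ by $1-k/m_i$ and $\ell_a$ by $0$.

\begin{proposition}\label{prop:main}
\begin{itemize}
\item[(i)] The map $c$ induces an isomorphism $R\alpha/R\,dF\to S^\mu$, and
$[\zeta(\omega)]\in\mathbf G$ depends only on $c(\omega)$.
\item[(ii)] The residue pairing $\eta(\omega,\tilde\omega)=\oint\omega\tilde\omega/dF$
equals
$\sum_a(p_a\tilde\ell_a+\tilde p_a\ell_a)+\sum_{i,k}m_i\,q_{ik}\,\tilde q_{i,m_i-k}$.
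\item[(iii)] $\theta\nabla_\xi\,\zeta(\omega)=-\zeta(\xi F\cdot\omega)+\theta\,\zeta(\omega_\xi)$
for a form $\omega_\xi\in R\alpha$ with $c(\omega_\xi)=\xi\,c(\omega)$.
\item[(iv)] $\theta^2\nabla_\theta\,\zeta(\omega)=\zeta(F\omega)+\theta\,\zeta(\omega_\theta)$
for a form $\omega_\theta\in R\alpha$ with $c(\omega_\theta)=A\,c(\omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $h\in R$, then $P=h$ and $Q=0$. So $\zeta(\omega)=(dF-\theta d)h$, and
$\ell_a=\oint P_a\,d(Fh)=0$ by \eqref{eq:iso}; thus $c(\omega)=0$. At $t=u=0$ the map $c$
sends the basis of Lemma~\ref{lem:basis} to the standard basis. It is therefore an
isomorphism, by \eqref{eq:divan}.

(ii) Integrate the identity
\[
  h\tilde h\,dF=P(\tilde\omega+F\,d\tilde P)+\tilde P(\omega+F\,dP)
  +Q\tilde Q\,dF-d(FP\tilde P)
\]
and use \eqref{eq:stokes}.

For the other two parts let a prime denote $d/dF$. If $G\in L_{<0}$, then $G'$ contains
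only powers $w^{-k}$ with $k>m_i$, so it contributes neither to $P$ nor to the coordinates
$q_{ik}$.

(iii) Put $\omega_\xi=\xi\omega+\xi F\,dP-d(h\,\xi F)^+$. Substituting
$\xi\omega=\xi h\,dF+h\,d(\xi F)$ and $(h\,\xi F)^+=h\,\xi F-(h\,\xi F)^-$ gives
\[
  \omega_\xi/dF=\xi P+(\xi Q-\xi F\cdot Q')+\big((h\,\xi F)^-\big)'.
\]
The middle term is the derivative of $Q$ at fixed $w$, that is, $\sum(\xi q_{ik})w^{-k}$.
So $(\omega_\xi/dF)^+=\xi P$, and $\omega_\xi$ has coordinates $\xi p_a$ and $\xi q_{ik}$.
By \eqref{eq:iso},
\[
  \ell_a(\omega_\xi)=\oint P_a\big(\xi\omega+\xi F\,dP+F\,d(\xi P)\big)=\xi\,\ell_a(\omega).
\]
Both sides of the asserted identity equal
$-\xi F\cdot\omega+\theta(\xi\omega+\xi F\,dP)-\theta^2d(\xi P)$.

(iv) Put $\omega_\theta=d(Fh)^+-F\,dP$. In the same way,
\[
  \omega_\theta/dF=P+(FQ)'-\big((Fh)^-\big)',\qquad (Fw^{-k})'=(1-k/m_i)\,w^{-k}.
\]
So $(\omega_\theta/dF)^+=P$, and $\omega_\theta$ has coordinates $p_a$ and
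$(1-k/m_i)q_{ik}$. By \eqref{eq:iso}, $\ell_a(\omega_\theta)=\oint P_a\,d(Fh)^+=0$. Both
sides of the identity equal $F\omega-\theta F\,dP-\theta^2dP$.
\end{proof}

Let $\omega_1,\dots,\omega_\mu\in\bigoplus S\,h_j\alpha$ be the basis dual to the
coordinates $c$, and put $\zeta_j=[\zeta(\omega_j)]$.

\begin{corollary}\label{cor:normal}
The $\zeta_j$ are linearly independent over $S[\theta^{\pm1}]$. In this frame $\nabla$ has
the form \eqref{eq:normal}, where $\Phi_\xi$ and $U$ are multiplication by $\xi F$ and by
$F$ on $R\alpha/R\,dF$.
\end{corollary}

\begin{proof}
Suppose that $\sum b_j\zeta(\omega_j)=(dF-\theta d)k$ with the $b_j$ and $k$ not all zero.
The lowest power $\theta^l$ occurring in them gives a non-trivial relation
$\sum b_{j,l}\,\omega_j=k_l\,dF$, contrary to \eqref{eq:divan}. The matrix of $\nabla$ is
given by (i), (iii) and (iv). By (ii), $\eta$ is constant and non-degenerate and
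$A+A^*=1$. Multiplication by a function is clearly self-adjoint.
\end{proof}

\begin{remark}
The flat pairing obtained in this way is K.~Saito's higher residue pairing, which on a
curve reads
$K(\sigma,\tilde\sigma)=\theta\sum_{j\geq0}\theta^j\oint(\sigma/dF)^{(j)}\,\tilde\sigma(-\theta)$.
Indeed, for $\zeta(\omega)$ and $\zeta(\tilde\omega)$ the total integrand is
$(P+\sum\theta^jQ^{(j)})(\tilde\omega+\theta\,d\tilde P)$. For $j\geq1$ its coefficient of
$\theta^j$ is $d(\tilde PQ^{(j-1)})+\tilde Q\,dQ^{(j-1)}$, plus $P\,d\tilde P$ if $j=1$.
All these terms have zero integral, so $K=\theta\,\eta(\omega,\tilde\omega)$.
\end{remark}

\subsection{The $V$-filtration and the spectrum}

The algebraic Gauss-Manin system of $f_t$ is
$\mathbf G_t=\oo_t\alpha[\theta^{\pm1}]/(df-\theta d)\oo_t[\theta^{\pm1}]$, and its
Brieskorn lattice $G_t$ is the image of $\oo_t\alpha[\theta]$. (The variable $\tau$ of
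\cite{dG} is $\theta^{-1}$.) The $V$-filtration of $\mathbf G_t$ is the unique increasing,
discretely indexed filtration by $\cc[\theta^{-1}]$-lattices with
$\theta V_\lambda=V_{\lambda+1}$ such that $\theta\nabla_\theta-\lambda$ preserves
$V_\lambda$ and is nilpotent on $\gr^V_\lambda$. The \emph{spectrum} consists of the jumps
of the induced filtration on $G_t/\theta G_t$, with their multiplicities. For a homogeneous
form $\omega$, let $\lambda(\omega)$ be the point of $[0,1]$ nearest to $\deg\omega$.

\begin{theorem}\label{thm:V}
For every $t$, the lattice $G_t$ has a $\cc[\theta]$-basis in which $\theta^2\nabla_\theta$
has matrix $U+\theta A$ with $U$ constant. The classes of those $h_j\alpha$ with
$\lambda(h_j\alpha)=\lambda$ form a basis of $\gr^V_\lambda(G_t/\theta G_t)$. The spectrum
consists of $0$ and $1$, each $\delta$ times, and the numbers $k/m_i$ for $1\leq i\leq r$
and $0<k<m_i$.
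\end{theorem}

\begin{proof}
Put $u=0$. By the last part of Proposition~\ref{prop:split}, the maps $\zeta$, $c$ and
$\omega\mapsto\omega_\theta$ take polynomial values on $\oo\alpha$. Being $\cc[t]$-linear,
they specialise to $\oo_t\alpha$. By \eqref{eq:divalg}, for small $t$ we have
$[\zeta(\omega)]=\sum c_j(\omega)\zeta_j$ in $\mathbf G_t$, and the $\zeta_j$ are
independent there by the argument of Corollary~\ref{cor:normal}. They generate $G_t$ by
induction on the degree, since $[\omega]=[\zeta(\omega)]+\theta[dP]$ and
$\deg dP=\deg\omega-1$. Proposition~\ref{prop:main}(iv) now gives the first assertion.

Let $\lambda_j\in[0,1]$ be the diagonal entries of $A$. Give $\theta^k\zeta_j$ the weight
$k+\lambda_j$, and let $V_\lambda$ be spanned by those of weight at most $\lambda$. Then
\[
  (\theta\nabla_\theta-k-\lambda_j)\,\theta^k\zeta_j=\sum_iU_{ij}\,\theta^{k-1}\zeta_i .
\]
A term on the right has weight $k-1+\lambda_i\leq k+\lambda_j$, with equality only if
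$\lambda_j=0$ and $\lambda_i=1$. Hence $(\theta\nabla_\theta-\lambda)^2=0$ on
$\gr^V_\lambda$. So $V$ is the $V$-filtration, and the $\lambda_j$ are the spectrum.

If $\omega$ is homogeneous of degree $\nu$, then $\omega/df$ contains only powers $w^{-k}$
with $1-k/m_i\leq\nu$, because the $t_i$ have positive degree. Therefore
\begin{equation}\label{eq:low}
  \nu<1\quad\Longrightarrow\quad P=0,\ \text{ and }\ q_{ik}=0\ \text{ whenever }\ 1-k/m_i>\nu .
\end{equation}
Thus $[\zeta(\omega)]\in V_{\lambda(\omega)}$, and this holds trivially if $\nu\geq1$. So
the class of $h_j\alpha$ lies in $V_{\lambda(h_j\alpha)}(G_t/\theta G_t)$. These classes
form a basis, and by Lemma~\ref{lem:basis} the numbers $\lambda(h_j\alpha)$ are the
$\lambda_j$ in some order. Counting dimensions finishes the proof.
\end{proof}

\begin{remark}\label{rem:basis}
In \cite[(18)]{dG}, a basis element $\omega=f\omega_0$ of degree $\nu>1$ is replaced by
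$\omega-(\nu-1)\theta\omega_0$, which has the same class in $G_t/\theta G_t$. At $t=0$ this
is exactly $\zeta(\omega)$. For $n=1$ the two differ by $\theta t$ times a form of negative
degree, since $\nu-1\leq-\deg\alpha<\deg g$ by Lemma~\ref{lem:basis}. So both lie in $V_1$,
and Theorem~\ref{thm:V} contains Theorems~4.7 and~4.9 of \cite{dG}.
\end{remark}

\subsection{The primitive form and the Frobenius structure}

Let $v=c(\alpha)|_{u=0}$. The \emph{horizontal extension} of $\alpha$ is
$\phi=\sum v_j\omega_j$. It equals $\alpha$ on $u=0$.

\begin{theorem}\label{thm:frob}
For every $t$, the class $[\zeta(\phi)]$ is a primitive form with spectral number $0$,
whose value at $u=0$ is $[\alpha]\in G_t$. It makes the base $B$ of the miniversal
unfolding of $f_t$ a Frobenius manifold, with
\[
  (\xi\star\xi')F\equiv\xi F\cdot\xi'F,\quad eF\equiv1,\quad EF\equiv F \pmod{J_F},
  \qquad \gen{\xi,\xi'}=\oint\frac{\xi F\cdot\xi'F}{dF}\,\phi^2 .
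\]
This structure depends holomorphically on $t$ near $0$. It is massive if $C_t$ is smooth
and non-massive if $C_t$ is singular. For plane curves it is thus massive exactly when
$t\neq0$.
\end{theorem}

\begin{proof}
Since $\deg\alpha\leq0$, \eqref{eq:low} shows that $\zeta(\alpha)=\alpha$ on $u=0$ and that
the coordinates $p_a$ and $q_{ik}$ of $v$ vanish. Hence $Av=0$. At $u=0$ the map
$\xi\mapsto\Phi_\xi v$ sends $\partial/\partial u_j$ to the class of $h_j\alpha$, so it is
an isomorphism. Thus $v$ is primitive, and Corollary~\ref{cor:normal} and
Proposition~\ref{prop:formal} give the Frobenius structure. All its tensors have
coefficients in $S$.

The algebra $T_uB$ is the ring of functions on the fibre over $u$ of the critical space
$\Sigma=\{J_F=0\}\subset C_t\times B$. If $x$ is a singular point of $C_t$, then
$J_F(x)=0$ for all $u$. The factor $\oo_{C_t,x}/(J_F)$ of $T_uB$ is then never reduced,
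because the maximal ideal of $\oo_{C_t,x}$ is not principal.

Suppose that $C_t$ is smooth, and let $x\in C_t$ be a zero of $J_f$. If it is a multiple
zero, the $h_j$ span $\oo_t/\mathfrak m_x^2$, so some $\partial J_F/\partial u_j=J_{h_j}$
is non-zero at $x$. In either case $\Sigma$ is smooth at $(x,0)$. By Sard's theorem the
generic fibre of $\Sigma\to B$ is reduced.
\end{proof}

\section{An example: a linear function on the cusp}\label{sec:example}

Take $g=y^2-x^3$, $f=x$ and $t=0$. Then $x=z^2$, $y=z^3$, $\alpha=dz/z^2$ and $J_f=2z^3$.

\medskip\noindent\textbf{Unfolding and spectrum.}
We have $F=u_1+bx+u_3x^2$ with $b=1+u_2$. Here $r=\delta=1$, $m_1=2$ and $\bar P_1=z$, so
the spectrum is $0,\frac12,1$.

\medskip\noindent\textbf{Frobenius structure.}
Put $Z=\sqrt{F-u_1}=z\sqrt{b+u_3z^2}$. The form $\sqrt b\,dZ/Z^2$ differs from $\alpha$ by
a form holomorphic in $z$, and its quotient by $dF$ is $\sqrt b/(2Z^3)$. Its coordinates
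are therefore $(p,q,\ell)=(0,0,1)$, so it represents $\phi$. Substituting
$x=Z^2/b-u_3Z^4/b^3+\cdots$ in Theorem~\ref{thm:frob}, we find the flat coordinates
\[
  s_1=u_1,\qquad s_2=\sqrt{2b},\qquad s_3=u_3/(2b).
\]
The metric is $2\,ds_1ds_3+ds_2^2$, the potential is $\frac12(s_1^2s_3+s_1s_2^2)$, and
$E=s_1\partial_{s_1}+\frac12s_2\partial_{s_2}$. Every tangent algebra is isomorphic to
$\cc[x]/(x^3)$.

\medskip\noindent\textbf{Why $\alpha$ must be extended.}
On a Frobenius manifold the $1$-form $\kappa=\gen{e,-}$ is closed, since $e$ is flat. If
$\phi$ is replaced by $\alpha$, as in \cite[(25)]{dG}, then
$\kappa(\xi)=\oint\xi F\cdot\alpha^2/dF$. For commuting fields with $\xi F=h$ and
$\tilde\xi F=\tilde h$ at $u=0$, this gives
\[
  \xi\,\kappa(\tilde\xi)-\tilde\xi\,\kappa(\xi)
  =\Res_{z=0}\frac{h\,d\tilde h-\tilde h\,dh}{4z^6}\qquad\text{at }u=0 .
\]
In any miniversal unfolding we can take $h\equiv z^2$ and $\tilde h\equiv z^4$ modulo the
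ideal $(J_f)$, which is spanned by $z^3,z^5,z^6,\dots$. The residue is then $\frac12$.
Hence no miniversal unfolding of this function carries a Frobenius metric given by the
formula with $\alpha$ in place of $\phi$.

\end{document}
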